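\documentclass[11pt,reqno]{amsart}
\usepackage{a4wide,amsmath,amssymb}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{rem}[theo]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\bk}[1]{\langle #1\rangle}
\newcommand{\cS}{\mathcal S}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cI}{\mathcal I}

\title[The fuzzy Landau equation from Coulomb to hard potentials]{The fuzzy Landau equation from Coulomb to hard potentials: global well-posedness and Fisher information}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the fuzzy Landau equation is globally well posed in the Schwartz class for every potential $\gamma\in[-3,1]$, the Coulomb case included. The spatial kernel may have compact support and the data may contain vacuum. Earlier results required $\gamma\in(-\sqrt8,0]$ and a strictly positive kernel. The main new tool is an inequality showing that Coulomb collisions between two different distributions dissipate the sum of their Fisher informations.
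\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

It is not known whether smooth solutions of the inhomogeneous Landau--Coulomb equation can break down. The \emph{fuzzy Landau equation} keeps the transport term and the singularity in velocity, but lets particles at different positions collide:
\begin{equation}\label{eq}
\pa_tf+v\cdot\na_xf=\Div_v\int_{\R^6}\kappa(x-y)N(v-w)\,(f_*\na_vf-f\na_wf_*)\,dy\,dw .
\end{equation}
Here $(x,v)\in\R^3\times\R^3$, $f_*=f(t,y,w)$, and
\[
N(v)=|v|^{\gamma+2}\Pi(v),\qquad \Pi(v)=\mathrm{Id}-\frac{v\otimes v}{|v|^2},\qquad -3\le\gamma\le1 .
\]

Gualdani, Guillen, Pavlovi\'c, Taskovi\'c and Zamponi \cite{GGPTZ} proved global well-posedness for $\gamma\in(-\sqrt8,0]$ and $\kappa=\bk x^{-\lambda}$. This range misses the Coulomb potential $\gamma=-3$. Their proof also needs $\kappa>0$, and they asked whether smooth solutions exist when $\kappa$ has compact support. We settle both points, and we include hard potentials.

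\medskip\noindent\textbf{Main theorem.} {\itshape Let $\kappa$ and $f_{in}$ be as in Section \ref{ss:ass}.
\begin{itemize}
\item (A priori estimate) Let $I(f)=\int(|\na_xf|^2+|\na_vf|^2)/f\,dx\,dv$. If $\gamma\in[-3,-2]$, then $e^{-\delta t}I(f(t))$ is nonincreasing along solutions of \eqref{eq}, where $\delta$ depends only on $\gamma$, $\kappa$ and the mass. If $\gamma\in(-2,0]$, then $I(f(t))$ is bounded on bounded time intervals.
\item (Global well-posedness) Let $\gamma\in[-3,1]$. If $\gamma<-2$, assume one of the following:
\begin{enumerate}
\item[(i)] $\kappa(x)\ge C^{-1}\bk x^{-\lambda}$ for some $C>0$ and $\lambda\ge0$;
\item[(ii)] $\kappa(x)\ge C^{-1}e^{-C|x|^\vartheta}$ for some $C>0$ and $\vartheta\in(0,2]$, and $\int f_{in}e^{k(|x|+|v|)^\vartheta}<\infty$ for all $k$;
\item[(iii)] $\kappa$ has compact support and $\kappa(0)>0$.
\end{enumerate}
Then \eqref{eq} has a unique nonnegative solution $f\in C^1([0,\infty);\cS(\R^6))$ with $f(0)=f_{in}$.
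\end{itemize}}

No smallness and no lower bound is imposed on $f_{in}$. Two limitations remain. We treat Schwartz data, whereas \cite{GGPTZ} allows finite Sobolev regularity. Also, for $\gamma<-2$ we do not know whether the alternative (i)--(iii) can be dropped.

\medskip\noindent\textbf{Literature review.} Duong and He gave a variational formulation of \eqref{eq} and constructed $H$-solutions \cite{DH1,DH2}. Caja-Lopez \cite{CL} proved conditional uniqueness for $\gamma\in[-3,-2]$. For the homogeneous equation, Guillen and Silvestre \cite{GS} excluded blow-up by showing that the Fisher information decreases. They lift the problem to $f(v)f(w)$, which is even on each collision sphere, and use a $\Gamma_2$ inequality for even functions.

For \eqref{eq} the lifted function $f(x,v)f(y,w)$ is not even. Without evenness the $\Gamma_2$ constant of the sphere is $2$, and this produces the condition $\gamma^2<8$ of \cite{GGPTZ}. The same obstacle arises for mixtures, studied by Junn\'e, Winter and Yolda\c s \cite{JWY} and by Zhu \cite{Zhu}. Global existence is proved in \cite{JWY} for $\gamma\ge-\sqrt8$. That paper also shows that beyond this threshold the Fisher information can increase when one species has infinite mass. So the threshold cannot be crossed by an argument valid for arbitrary lifted functions.

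\medskip
Our proof has two main ingredients. The first replaces evenness by the \emph{product structure}. The logarithm of $g(u+\xi)h(u-\xi)$ has the same Hessian in $u$ as in $\xi$. This yields two integral identities, through which the dissipation in the center of mass $u$ compensates for the missing spherical dissipation. The second ingredient handles compactly supported kernels, for which the diffusion degenerates at spatial infinity. We show that the part of $f$ above height one decays at infinity faster than any fixed power of the local mass.

\subsection{Assumptions on the kernel and the initial data}\label{ss:ass}
The initial datum $f_{in}\ge0$ is a Schwartz function, and we may assume $f_{in}\not\equiv0$. The kernel $\kappa\ge0$ is even, smooth, bounded together with all its derivatives, and satisfies
\begin{equation}\label{K}
|\na\kappa|\le C\kappa^{2/3}.
\end{equation}
This is the kernel condition of \cite{GGPTZ} at $\gamma=-3$. Examples are $\bk x^{-\lambda}$, $e^{-\bk x}$, $e^{-|x|^2}$, and the cube of any even nonnegative function in $C_c^\infty$. By \eqref{K}, $\kappa^{1/3}$ and $\sqrt\kappa$ are Lipschitz. Taylor's formula on the ball of radius $\kappa(x)^{1/3}$ about $x$ then gives $|\na^2\kappa|\le C\kappa^{1/3}$.

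\subsection{Notation}
We write $z=(x,v)$, $z_*=(y,w)$ and $\bk z=(1+|z|^2)^{1/2}$. A \emph{solution} is always nonnegative and $C^1$ in time with values in $\cS=\cS(\R^6)$. We set
\begin{gather*}
m[g]=\int\kappa(x-y)g_*\,dz_*,\qquad A[g]=\int\kappa(x-y)N(v-w)g_*\,dz_*,\qquad b[g]=\Div_vA[g],\\
c[g]=-\Div_vb[g]=\iint\kappa(x-y)g(y,v-\zeta)\,\nu(d\zeta)\,dy .
\end{gather*}
Here $\nu=2(\gamma+3)|\zeta|^\gamma d\zeta$ if $\gamma>-3$, and $\nu=8\pi\delta_0$ if $\gamma=-3$. We call $m$ the \emph{local mass}, and we omit $[g]$ when it is clear from the context. The right side of \eqref{eq} is $Q(f,f)$, where
\[
Q(g,f)=\Div_v(A[g]\na_vf-b[g]f)=A[g]:\na_v^2f+c[g]f .
\]
With
\[
L=\pa_t+v\cdot\na_x-A:\na_v^2,\qquad \cL=\pa_t+v\cdot\na_x+A:\na_v^2+2b\cdot\na_v,
\]
a solution satisfies $Lf=cf$ and $\frac d{dt}\int f\psi=\int f\cL\psi$. Hardy's inequality in $\R^3$ gives
\begin{equation}\label{hardy}
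\cH(g):=\sup_v\int\frac{g_*}{|v-w|^2}\,dz_*\le I(g).
\end{equation}
Fisher-type integrands are set to zero where the density vanishes.

\subsection{Organization of the paper}
Section \ref{s:apriori} treats moments and coercivity. Section \ref{s:fisher} bounds the Fisher information, and Section \ref{s:interp} turns its dissipation into pointwise control in $v$. Section \ref{s:reg} contains the $L^\infty$ and Sobolev estimates, and Section \ref{s:gwp} completes the proof. The two-distribution inequality is proved in Appendix \ref{s:app}.

\section{A priori estimates: moments and coercivity}\label{s:apriori}

We often assume that $g\ge0$ and
\begin{equation}\label{basic}
\int\bk w^2g_*\,dz_*+\cH(g)\le K .
\end{equation}
Put $\bar c=\|c[g]\|_\infty$ if $\gamma\le0$, and $\bar c=0$ if $\gamma>0$.

\subsection{Moments}

\begin{lemma}\label{l:weight}
Let $g\ge0$. Assume \eqref{basic} if $\gamma\le0$, and $\int\bk w^3g_*\le K$ if $\gamma>0$. Let $\omega>0$ be radial in $v$, with $|\na_v^j\omega|\lesssim\bk v^{-j}\omega$ for $j=1,2$ and $v\cdot\na_v\omega\ge(4-C\bk v^{-2})\omega$. Then
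\begin{gather*}
A:\na_v^2\omega+2b\cdot\na_v\omega\le C\omega,\qquad
A:\na_v^2\omega+2b\cdot\na_v\omega+c\omega\le(C+\bar c)\omega,\\
A:\na_v^2\omega^{-1}+c\omega^{-1}\le(C+\bar c)\omega^{-1}.
\end{gather*}
\end{lemma}

\begin{proof}
If $\gamma\le0$, then \eqref{basic} gives $|A|\lesssim\bk v^2$ and $|b|\lesssim\bk v$, which suffices. If $\gamma>0$, put $n=m|v|^\gamma$. Then
\[
A=n|v|^2\Pi(v)+O(\bk v^2),\qquad b=-2nv+O(\bk v),\qquad c=2(\gamma+3)n+O(1).
\]
Radial functions satisfy $|v|^2\Pi(v):\na_v^2\omega=2v\cdot\na_v\omega$. Let $l=v\cdot\na_v\log\omega$. After division by the weight, the first expression equals $-2ln+O(1)$ and the other two equal $2(\gamma+3-l)n+O(1)$. Since $ln\ge4n-C$, all three are bounded above.
\end{proof}

The lemma applies to $\omega_k:=\bk v^4\bk z^k$ and to $\omega_k^2$, for $k\ge0$. Note also that $|v\cdot\na_x\omega_k|\lesssim\omega_k$.

\begin{lemma}\label{l:mom}
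Let $f$ be a solution on $[0,T)$, with $T<\infty$. Mass and energy are conserved. If $\gamma\ge-2$, then $\int\bk v^4f$ is bounded on $[0,T)$. If $\gamma\le0$ and $\cH(f)$ is bounded on $[0,T)$, then so is $\int\bk z^kf$ for every $k$.
\end{lemma}

\begin{proof}
Symmetrizing in $(z,z_*)$ gives the conservation laws and
\[
\frac d{dt}\int|v|^4f=\iint\kappa(x-y)ff_*|v-w|^\gamma\big(8|v\times w|^2-4(|v|^2-|w|^2)^2\big).
\]
We have $|v\times w|\le|v-w|\min(|v|,|w|)$. So for $\gamma\ge-2$ the right side is at most $C\int\bk v^2f\int\bk v^3f$, and Gronwall's lemma applies. The last claim follows from $\cL\omega_k\le C\omega_k$.
\end{proof}

\subsection{Coercivity}
The first bound below is a version of the classical one \cite{DV}, with polynomial dependence on the local mass. The second is in the spirit of the dissipation estimates in \cite{Des,Ji}.

\begin{lemma}\label{l:coer}
Assume \eqref{basic}. Then, with constants depending only on $K$ and $\kappa$,
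\begin{equation}\label{coer}
Ae\cdot e\gtrsim m^7\bk v^{\min(\gamma,0)}\big(|e|^2+|v\times e|^2\big),\qquad e\in\R^3 .
\end{equation}
If also $\gamma\le0$ and $I(g)\le K$, then for all $a\in\R^3$,
\begin{equation}\label{coer4}
m^{16}\bk v^{-8}|a|^4\lesssim1+\int\kappa(x-y)g_*|v-w|^{\gamma+2}\big|\Pi(v-w)(a-\na_w\log g_*)\big|^4dz_* .
\end{equation}
\end{lemma}

\begin{proof}
Fix $z$ with $m=m(x)>0$, and a unit vector $e$. Note that $m\lesssim1$. We measure sets with $\kappa(x-y)g_*\,dz_*$, whose total mass is $m$. Take $\Lambda=C_1m^{-1/2}\ge1$ and $\eta=m^{3/2}/C_2\le1$.

For large $C_1$, the set $\{|w|>\Lambda\}$ has measure at most $m/4$. The same holds for $\{|\na_w\log g_*|>\Lambda\}$ when $I(g)\le K$. The tube $\{|w|\le\Lambda,\ |(v-w)\times e|\le\eta\}$ is covered by $C\Lambda/\eta$ velocity balls of radius $2\eta$. Each has measure at most $C\eta^2\cH(g)$, so the tube has measure at most $m/4$ for large $C_2$.

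Let $G$ be the complement of these sets. It has measure at least $m/4$. On $G$ we have $\eta\le|v-w|\le2\Lambda\bk v$, and hence
\[
|v-w|^\gamma\gtrsim m^{3/2}\bk v^{\min(\gamma,0)},\qquad
|(v-w)\times e|\ge\max(\eta,|v\times e|-\Lambda)\gtrsim m^2(1+|v\times e|).
\]
Since $N(v-w)e\cdot e=|v-w|^\gamma|(v-w)\times e|^2$, this proves \eqref{coer}.

Now take $e=a/|a|$. On $G$ we have $|\Pi(v-w)a|\gtrsim m^2\bk v^{-1}|a|$, so
\[
m^8\bk v^{-4}|a|^4\lesssim|\Pi(v-w)(a-\na_w\log g_*)|^4+m^{-2}.
\]
Multiply by $m^{9/2}\bk v^{-3}$, which is at most $C|v-w|^{\gamma+2}$ on $G$, and integrate over $G$. This gives \eqref{coer4}.
\end{proof}

\section{Fisher information, $\gamma\in[-3,0]$}\label{s:fisher}

\begin{theo}\label{t:fisher}
Let $\gamma\in[-3,0]$, and let $f$ be a solution on $[0,T)$, with $T<\infty$. Set
\[
J(t)=\int m[f]^{16}\bk v^{-8}f\,|\na_v\log f|^4\,dz .
\]
Then $\sup_{t<T}I(f(t))+\int_0^TJ\,dt<\infty$. If $\gamma\le-2$, then $e^{-\delta t}I(f(t))$ is nonincreasing for some $\delta$ depending only on $\gamma$, $\kappa$ and the mass.
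\end{theo}

We use the lifting of \cite{GS}. Fix $\eps>0$ and let $\alpha=(\eps^2+|v-w|^2)^{\gamma/2}$. Write $v=u+\xi$ and $w=u-\xi$, with $\xi=r\sigma$ and $\sigma\in S^2$. The regularized lifted operator is
\[
\cQ F:=(\na_v-\na_w)\cdot\big[\alpha|v-w|^2\Pi(v-w)(\na_v-\na_w)F\big]=\beta(r)\Delta_\sigma F,\qquad\beta=4(\eps^2+4r^2)^{\gamma/2}.
\]
Let $\phi=\log F$ and $p=\na_\sigma\phi$. Let $\pa$ be a derivative in a variable other than $\sigma$, and let $a$ be independent of $\sigma$. Integration by parts on the sphere shows that the first variation of $\int_{S^2}F(\pa\phi)^2$ in the direction $a\Delta_\sigma F$ is
\begin{equation}\label{var}
-2\int_{S^2}F\big(a|\pa p|^2+(\pa a)\,p\cdot\pa p\big).
\end{equation}

Call a smooth positive function $g$ \emph{admissible} if $g\lesssim\bk{\cdot}^{-30}$ and $|\na^jg|\le C_jg$ for all $j$. Let $\cI(F)=\int F(|\na_v\phi|^2+|\na_w\phi|^2)\,dv\,dw$, and denote first variations by a prime. The following inequality is proved in Appendix \ref{s:app}.

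\begin{prop}\label{p:key}
Let $\gamma\in[-3,0]$. Let $g,h$ be admissible on $\R^3$, and set $F=g(v)h(w)$. Then
\[
\cI'(F)\cQ F\le-\frac18\iint F\,\alpha|v-w|^2\,\big|\Pi(v-w)\big(\na\log g(v)-\na\log h(w)\big)\big|^4dv\,dw .
\]
\end{prop}

\begin{rem}
Letting $\eps\to0$ shows that homogeneous Coulomb collisions between two species of equal particle mass do not increase $I(g)+I(h)$. This is consistent with the example of \cite{JWY}, in which one particle mass is infinite.
\end{rem}

\begin{proof}[Proof of Theorem \ref{t:fisher}]
\emph{Step 1: admissible densities.} Let $f$ be admissible on $\R^6$, with mass $\rho_0$. Put
\[
F=ff_*,\qquad P=\Pi(v-w)(\na_v\log f-\na_w\log f_*),\qquad n=\alpha|v-w|^2\le|v-w|^{\gamma+2},
\]
and write $\kappa$ for $\kappa(x-y)$. Let $Q_\eps$ be the collision operator with $|v-w|^\gamma$ replaced by $\alpha$.

Both marginals of $\kappa\cQ F$ equal $Q_\eps(f,f)$. Hence $2I'(f)Q_\eps(f,f)$ is the first variation of the Fisher information on $\R^{12}$ at $F$ in the direction $\kappa\cQ F$. For its velocity part we use Proposition \ref{p:key} at each $(x,y)$. For the six spatial derivatives we use \eqref{var} with $a=\kappa\beta$ and complete the square. Since $\beta|p|^2=n|P|^2$, we get
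\[
2I'(f)Q_\eps(f,f)\le-\frac18\iint\kappa Fn|P|^4+\iint F\,\frac{|\na\kappa|^2}\kappa\,n|P|^2 .
\]

If $\gamma\le-2$, let $\theta=(\gamma+2)/\gamma\in[0,\frac13]$. By \eqref{K}, $|\na\kappa|^2/\kappa\lesssim\kappa^\theta$, and
\[
\kappa^\theta n|P|^2\le(\kappa n|P|^4)^\theta\,(|P|^2)^{1-2\theta}\,(|v-w|^{-2})^\theta .
\]
If $\gamma>-2$, we use instead $\kappa^{1/3}n|P|^2=(\kappa n|P|^4\cdot|P|^2\cdot n^2)^{1/3}$, where $n^2\le\bk{v-w}^4$. We have $\iint F|P|^2\le4\rho_0I(f)$, and $\iint F|v-w|^{-2}\le\rho_0I(f)$ by \eqref{hardy}. So Young's inequality absorbs the last integral into half of the quartic term, up to lower-order terms.

Now let $\eps\to0$. The function $W=-2\Delta_z\log f-|\na_z\log f|^2$ has bounded derivatives, and
\[
I'(f)Q_\eps(f,f)=\int f\,(A_\eps:\na_v^2W+2b_\eps\cdot\na_vW),
\]
where $A_\eps,b_\eps$ are the coefficients of $Q_\eps$. This converges by dominated convergence, while $n$ increases to $|v-w|^{\gamma+2}$. The transport term contributes $-2\int\na_xf\cdot\na_vf/f\le I(f)$. With $\mathcal D(f)=\iint\kappa F|v-w|^{\gamma+2}|P|^4$, we obtain
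\begin{equation}\label{fish}
I'(f)\big[Q(f,f)-v\cdot\na_xf\big]+\frac1{32}\mathcal D(f)\le(1+C\rho_0)I(f)+C\rho_0\,1_{\{\gamma>-2\}}\int\bk v^4f .
\end{equation}

\emph{Step 2: solutions that may vanish.} Work on a compact subinterval of $[0,T)$. Since $f\ge0$, we have $|\na f|^2\lesssim f\,\|f\|_{C^2(B_1(z))}$, so $|\na f|^2/f$ decays rapidly. Let $G=\bk{(x-tv,v)}^{-30}$. The function $f^\eta=f+\eta G$ is admissible for $\eta\in(0,1)$, and it solves \eqref{eq} with the error
\[
E=-\eta\big[Q(f,G)+Q(G,f)+\eta Q(G,G)\big].
\]
The coefficients $A$ and $\na A$ appearing here are $O(\bk v^2)$, while $c$ and $\na c$ are bounded. Hence $|E|+|\na E|\le C_f\,\eta G$, and
\[
|I'(f^\eta)E|\le C_f\int\Big(\eta G+\frac{\eta G}{f^\eta}\,\frac{|\na f^\eta|^2}{f^\eta}\Big),\qquad
\frac{|\na f^\eta|^2}{f^\eta}\le\frac{|\na f|^2}f+\eta\frac{|\na G|^2}G .
\]
By dominated convergence, $I'(f^\eta)E\to0$ in $L^1_t$ and $I(f^\eta)\to I(f)$.

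Apply \eqref{fish} to $f^\eta$, and use Gronwall's lemma and Lemma \ref{l:mom}. This gives the claims about $I$. It also bounds $\limsup_{\eta\to0}\int\mathcal D(f^\eta)\,dt$ independently of the subinterval. Finally, \eqref{hardy}, \eqref{coer4} for $f^\eta$, and Fatou's lemma bound $\int J\,dt$.
\end{proof}

\section{An interpolation inequality}\label{s:interp}

The functional $J$ controls four powers of the velocity gradient in three dimensions. It therefore gives pointwise information, and it takes the place of the $\eps$-Poincar\'e inequality in \cite{GGPTZ}.

\begin{lemma}\label{l:interp}
Let $f$ be as in Theorem \ref{t:fisher} and let $k\in\{0,1\}$. For a.e.\ $t$, every measurable set $Y\subset\{m(t,\cdot)>0\}$ and every $w\in\R^3$,
\[
\int_Y(f1_{\{f>16k\}})(t,y,w)\,dy\lesssim(1+J(t))\Big(\int_{Y\times B_1(w)}m^{-48}\bk v^{24}(f-k)_+\,dz\Big)^{1/4}.
\]
\end{lemma}

\begin{proof}
Let $u=(f^{1/4}-k)_+$. Then
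\[
u^4\le(f-k)_+,\qquad f1_{\{f>16k\}}\le16u^4,\qquad|\na_vu|^4\le f|\na_v\log f|^4 .
\]
For fixed $y$, the Gagliardo--Nirenberg inequality on $B_1(w)$ gives
\[
\|u\|_{L^\infty}^4\lesssim\|u\|_{L^4}\|\na_vu\|_{L^4}^3+\|u\|_{L^4}^4 .
\]
Integrate over $Y$. For the first term, use H\"older's inequality with the weights $m^{-48}\bk w^{24}$ and $m^{16}\bk w^{-8}$. For the second, use that $m$ and the total mass are bounded.
\end{proof}

\section{Regularity of solutions}\label{s:reg}

\subsection{Boundedness of the reaction coefficient}
In this subsection $\gamma\le0$, and $f$ is a solution on $[0,T)$ with $T<\infty$. By Theorem \ref{t:fisher}, \eqref{hardy} and Lemma \ref{l:mom}, the quantities $\cH(f)$, $\int_0^TJ$ and all moments of $f$ are bounded. Implicit constants may depend on these bounds.

\begin{theo}\label{t:c}
Under the assumptions of the main theorem, $\int_0^T\|c[f]\|_\infty\,dt<\infty$.
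\end{theo}

If $\gamma\ge-2$, this is immediate, because $c\lesssim1+\cH(f)$. Assume from now on that $\gamma<-2$. Then $|A|+|b|\lesssim1$ and
\begin{equation}\label{cH}
\|c\|_\infty\lesssim1+\sup_{x,w}\int\kappa(x-y)f(y,w)\,dy .
\end{equation}
Moreover, $N(v-w)v\cdot v\le|v-w|^{\gamma+2}|w|^2$. The Cauchy--Schwarz inequality, the moments and the bound on $\cH(f)$ then give
\begin{equation}\label{Avv}
Av\cdot v\lesssim1,\qquad\text{and}\qquad Av\cdot v\lesssim\bk z^{\gamma+2}\ \text{ in case (iii)}.
\end{equation}
For the second bound we used that $\bk z\lesssim\bk{z_*}+|v-w|$ on the support of $\kappa(x-y)$.

\begin{proof}[Proof of Theorem \ref{t:c} in cases (i) and (ii)]
Half of the mass stays in a fixed ball. So $m\gtrsim\bk x^{-\lambda}$ in case (i), and $m\gtrsim e^{-C|x|^\vartheta}$ in case (ii).

In case (ii), let $\varphi=ke^{-C_1t}\bk z^\vartheta$. For large $C_1$ we have $\cL\varphi\le0$. By \eqref{Avv}, $A\na_v\varphi\cdot\na_v\varphi\le C_k$. Thus $\psi=e^\varphi$ satisfies $\cL\psi\le C_k\psi$, and so do its bounded concave truncations $\psi/(1+\eps\psi)$. It follows that $\int fe^{k|z|^\vartheta}$ is bounded on $[0,T)$ for every $k$.

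In both cases, then, $\int m^{-48}\bk v^{24}f$ is bounded. Lemma \ref{l:interp} with $k=0$ and \eqref{cH} give $\|c\|_\infty\lesssim1+J$.
\end{proof}

\subsection{Compactly supported kernels}
We keep the setting above and assume (iii). The first lemma is a mass-spreading estimate in the spirit of \cite{HST}. We keep particles circling in a region where the diffusion is nondegenerate until they are fast enough, and then release them.

\begin{lemma}\label{l:lower}
There is $C_*$ such that $m(t,x)\ge\exp(-C_*\bk x^{2-\gamma})$ for all $t\in[T/2,T)$ and $x\in\R^3$.
\end{lemma}

\begin{proof}
Fix $r\le1$ such that $\kappa\gtrsim1$ on $B_{6r}$. Let $X$ be a $C^1$, piecewise $C^2$ path on $[t_1,t_1+\tau_0]$, where $\tau_0\le1$. Put
\[
s=t-t_1,\qquad\eta=v-\dot X,\qquad\xi=x-X-s\eta,\qquad\theta=r^2+C_1s-|\xi|^2-|\eta|^2 .
\]
Then $(\pa_t+v\cdot\na_x)\theta=C_1-\ddot X\cdot\na_v\theta$.

If $C_1\tau_0\le r^2$, then $|x-X|\le2r$ and $|\eta|\le2r$ on $\{\theta>0\}$. Since $A$ and $b$ are bounded, we can fix $C_1$ large, and then $\tau_0\le\min(1,T/2,r^2/C_1)$, so that $\cL\theta\ge-\ddot X\cdot\na_v\theta$ on this set. For $\psi=\theta_+^2$ we obtain
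\begin{equation}\label{tube}
\cL\psi\ge-2\theta_+\ddot X\cdot\na_v\theta+2\cdot1_{\{\theta>0\}}A\na_v\theta\cdot\na_v\theta\ge-\tfrac12(A^{-1}\ddot X\cdot\ddot X)\,\psi .
\end{equation}
The right side is read as zero when $\ddot X=0$.

Fix $t_2\in[T/2,T)$ and $\bar x\in\R^3$. Let $t_1=t_2-\tau_0$ and $R=\bk{\bar x}$. By the moment bounds there is $z_0=(x_0,v_0)$ with $|z_0|\lesssim1$ and $\int_{B_{r/2}(z_0)}f(t_1)\gtrsim1$. Apply \eqref{tube} to the straight path $X_0=x_0+sv_0$. This gives $\int f\psi\gtrsim1$ on $[t_1,t_2]$, so $m(t,x)\gtrsim1$ whenever $|x-X_0(t)|\le4r$. At such points \eqref{coer} gives
\begin{equation}\label{Ainv}
A^{-1}e\cdot e\lesssim\bk v^{-\gamma-2}\big(|e|^2+(v\cdot e)^2\big).
\end{equation}

Next take $X=X_0+Y$, where $Y$ starts at rest at the origin. During the first half of $[t_1,t_2]$, it runs along a circle of radius $r$ through the origin, with speed increasing linearly from $0$ to $V$. During the second half it moves with constant velocity.

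The distance $|Y(t_2)|$ is continuous in $V$, vanishes for $V=0$, and is at least $V\tau_0/2-2r$. So we can choose $V\lesssim R$, and rotate the curve, to get $X(t_2)=\bar x$.

On the first half we have $|Y|\le2r$ and $|\ddot Y|+|\dot Y\cdot\ddot Y|\lesssim R^2$. On the support of $\psi$ we have $|v-\dot Y|\lesssim1$ and $|x-X_0|\le4r$. Hence \eqref{Ainv} gives $A^{-1}\ddot X\cdot\ddot X\lesssim R^{2-\gamma}$. On the second half $\ddot X=0$. By \eqref{tube}, $m(t_2,\bar x)\gtrsim\int f\psi\,(t_2)\gtrsim\exp(-CR^{2-\gamma})$.
\end{proof}

The next lemma shows that the large values of $f$ decay faster than this. It rests on the following observation. Where the local mass is not small, Lemma \ref{l:interp} controls the large values of $f$. Where it is small, few particles are available to be concentrated.

\begin{lemma}\label{l:tail}
For every $\Lambda\ge1$ there are $t_0\in[T/2,T)$ and $R_0$ such that, with $R_j=e^{j/10^4}R_0$,
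\[
S(R):=\sup_{t_0\le t<T}\int_{|z|\ge R}(f-1)_+\,dz
\]
satisfies $S(R_j)\le\exp(-\Lambda R_j^{2-\gamma})$ for all large $j$.
\end{lemma}

\begin{proof}
Let $\epsilon=10^{-4}$ and $\tau=T-t_0$. We first choose $\tau$ small, then $\delta_0$ small, and then $R$ large. Implicit constants are independent of $\tau$, $\delta$ and $R$. We claim that
\begin{equation}\label{claim}
e^{-\Lambda R^{2-\gamma}}\le\delta\le\delta_0\quad\text{and}\quad S(R)\le\delta\qquad\Longrightarrow\qquad S(e^\epsilon R)\le\delta^{1.001}.
\end{equation}
This implies the lemma. Indeed, the moment bounds let us choose a large $R_0$ with $S(R_0)\le\delta_0$ and $e^{-\Lambda R_0^{2-\gamma}}\le\delta_0$. Since $e^{5\epsilon}<1.001$, induction gives
\[
S(R_j)\le\max\big(\delta_0^{\,1.001^j},\ e^{-\Lambda R_j^{2-\gamma}}\big),
\]
and the second term is the larger one for large $j$.

To prove \eqref{claim}, put $\ell=\delta^{1/400}$ and $\Omega=\{|z|>e^{\epsilon/8}R\}$. For large $R$, the conditions $z\in\Omega$, $\kappa(x-y)\ne0$ and $|v-w|\le4$ imply $|z_*|\ge R$.

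\emph{Step 1: splitting the reaction coefficient.} Define
\[
f_s=f\,1_{\{f>16,\ m<\ell^4,\ |z|\ge R\}},\qquad c_s=\iint_{|\zeta|\le1}\kappa(x-y)f_s(y,v-\zeta)\,\nu(d\zeta)\,dy .
\]
Then $\int f_s\le2\delta$. The contributions to $c$ of $|\zeta|>1$ and of $\{f\le16\}$ are bounded.

By the Cauchy--Schwarz inequality, $\int_{|z|\ge R}\bk v^{24}(f-1)_+\lesssim\delta^{1/2}$. Apply Lemma \ref{l:interp} with $k=1$ and $Y=\{y:\kappa(x-y)\neq0,\ m(t,y)\ge\ell^4\}$. On $\Omega$, the set $\{f>16,\ m\ge\ell^4\}$ then contributes at most
\[
C(1+J)(\ell^{-192}\delta^{1/2})^{1/4}\le C(1+J).
\]
Therefore
\begin{equation}\label{split}
c\le\lambda(t)+c_s\quad\text{on }\Omega,\qquad\lambda=C(1+J).
\end{equation}
We take $\tau$ so small that $\int_{t_0}^T\lambda\le\log2$.

\emph{Step 2: a modulus of continuity.} This is a localized form of Fournier's estimate \cite{Fou}. Let $\Sigma(z)=\sqrt{\kappa(x)}\,|v|^{1+\gamma/2}\Pi(v)$, so that $\Sigma^2=\kappa N$. For $z\in\Omega$ and $|z-z'|\le1$, put $d^2=|z-z'|^2+\ell^2$. We claim that
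\begin{equation}\label{mod}
\Xi:=\int f_*\,|\Sigma(z-z_*)-\Sigma(z'-z_*)|^2dz_*\lesssim|\log\ell|\,d^2 .
\end{equation}
Since $\sqrt\kappa$ is Lipschitz, the variation in $x$ contributes $O(d^2)$.

The variation in $v$ is $\kappa(x-y)$ times a squared difference. This difference is $O(d^2|v-w|^\gamma)$ if $|v-w|\ge2d$, and it is always $O(|v-w|^{\gamma+2}+|v'-w|^{\gamma+2})$. So the region $|v-w|\ge4$ contributes $O(d^2)$.

In the remaining region, write $f=\min(f,1)+(f-1)_+$. Since $\kappa\in L^1$, the first part contributes at most a constant times
\[
d^2\int_{2d\le|\zeta|\le4}|\zeta|^{-3}d\zeta+\int_{|\zeta|\le3d}|\zeta|^{-1}d\zeta\lesssim|\log\ell|\,d^2 .
\]
The second part has mass at most $\delta$ there. It therefore contributes $O((\delta\,\cH(f))^{1/2})=O(\ell^2)$. This proves \eqref{mod}.

\emph{Step 3: a barrier.} We use an inf-convolution, as in the theory of viscosity solutions \cite{CIL}. Let $P(t)=\ell^{-1-(t-t_0)/(2\tau)}$, so that $\ell^{-1}\le P\le\ell^{-3/2}$. Define
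\[
\Phi(t,z)=\min\Big\{\tfrac12,\ \inf_{z'}\big[f(t,z')+P(t)(|z-z'|^2+\ell^2)\big]\Big\}.
\]
Only points with $|z-z'|<1$ matter in the infimum. For large $R$ we have $f(t_0)\le\frac12$ and $|\na f(t_0)|\le1$ on $\{|z|\ge R\}$. Hence $f(t_0)\le\Phi(t_0)$ on $\Omega$.

We show that $L\Phi\ge0$ on $(t_0,T)\times\Omega$ in the sense of distributions. The function $\Phi$ is locally Lipschitz, and it is semiconcave in $z$, locally uniformly in $t$. So it suffices to check the inequality at points where $\Phi$ is differentiable in $(t,z)$ and twice differentiable in $z$.

If $\Phi=\frac12$, the point is a maximum and the inequality is clear. Otherwise let $z'$ be a minimizer. Moving $z$ and $z'$ along free transport gives
\[
(\pa_t+v\cdot\na_x)\Phi(z)=(\pa_t+v'\cdot\na_x)f(z')+P'd^2+2P\,(x-x')\cdot(v-v').
\]
Moving $v$ in a direction $e$ and $v'$ in a direction $e'$ gives
\[
\na_v^2\Phi(z)\,e\cdot e\le\na_v^2f(z')\,e'\cdot e'+2P|e-e'|^2 .
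\]
Take for $e$ and $e'$ corresponding columns of $\Sigma(z-z_*)$ and $\Sigma(z'-z_*)$. Sum over the columns and integrate against $f_*$. This yields
\[
A(z):\na_v^2\Phi(z)\le A(z'):\na_v^2f(z')+2P\,\Xi .
\]
Since $Lf=cf\ge0$, \eqref{mod} gives, for small $\tau$,
\[
L\Phi\ge Pd^2\Big(\frac{|\log\ell|}{2\tau}-1-C|\log\ell|\Big)\ge0 .
\]

\emph{Step 4: the excess over the barrier.} Let $\Psi=\exp(\int_{t_0}^t\lambda)\,\Phi$, so that $\Psi\le2\Phi\le1$. Put $u=(f-\Psi)_+$. Then $u\ge(f-1)_+$, and $u(t_0)=0$ on $\Omega$. By \eqref{split},
\[
L(f-\Psi)\le c(f-\Psi)+c_s\Psi .
\]
The function $u$ is semiconvex in $z$, and it attains its minimum wherever it vanishes. Hence $Lu\le cu+2c_s\Phi$ on $\Omega$, first almost everywhere and then in distributions.

If $|v-v'|\le\ell$, then $\Phi(t,x,v)\le f(t,x,v')+2\ell^{1/2}$. Average this over $v'$. Whenever $m(t,y)<\ell^4$, we get
\[
\int\kappa(x-y)\Phi(t,x,v)\,dx\lesssim\ell^{-3}m(t,y)+\ell^{1/2}\lesssim\ell^{1/2}.
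\]
By Fubini's theorem,
\begin{equation}\label{source}
\int c_s\Phi\,dz\lesssim\ell^{1/2}\int f_s\lesssim\delta^{1+1/800}.
\end{equation}

\emph{Step 5: localization.} Let $\varrho=\log(|z|/R)-(t-t_0)$. For large $R$, on $\Omega$ we have $\cL\varrho\le-\frac12+O(1/R)\le0$. By \eqref{Avv}, $A\na_v\varrho\cdot\na_v\varrho\lesssim R^{\gamma-2}$.

Fix a smooth nondecreasing function $h$ with $h=0$ on $(-\infty,\epsilon/4]$ and $h=1$ on $[\epsilon/2,\infty)$. Put $M=2|\log\delta|$ and $\chi=h(\varrho)^M$. Then $\chi$ is supported in $\Omega$. If $\tau\le\epsilon/2$, then $\chi=1$ on $\{|z|\ge e^\epsilon R\}$. Since $h^{M-2}\le e^2(h^M+e^{-M})$ and $|\log\delta|\le\Lambda R^{2-\gamma}$,
\[
\cL\chi\lesssim M^2R^{\gamma-2}(\chi+\delta^2)\lesssim\Lambda|\log\delta|\,(\chi+\delta^2).
\]
Testing the inequality for $u$ with $\chi$ and using \eqref{source}, we find
\[
\frac d{dt}\int u\chi\lesssim\Lambda|\log\delta|\Big(\int u\chi+\delta^2\Big)+\delta^{1+1/800}.
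\]
Gronwall's lemma gives $S(e^\epsilon R)\lesssim\delta^{1+1/800-C\Lambda\tau}$. If $C\Lambda\tau\le10^{-4}$ and $\delta_0$ is small, \eqref{claim} follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:c} in case (iii)]
Use Lemma \ref{l:tail} with $\Lambda=100C_*+1$, together with Lemma \ref{l:lower}. Summing over the shells $R_j\le|z|<R_{j+1}$ shows that $\int m^{-48}\bk v^{24}(f-1)_+$ is bounded on $[t_0,T)$. Since $\kappa\in L^1$, Lemma \ref{l:interp} with $k=1$ and \eqref{cH} give $\|c\|_\infty\lesssim1+J$ on this interval. On $[0,t_0]$ there is nothing to prove.
\end{proof}

\subsection{$L^\infty$ and $H^s$ estimates}
We now consider the linear problem
\begin{equation}\label{lin}
\pa_tf+v\cdot\na_xf=Q(g,f),\qquad f(0)=f_{in}\ge0,\qquad0\le g\in C([0,T];\cS).
\end{equation}
No lower bound on $m[g]$ is assumed. For $s\ge2$, define
\[
\|f\|_s^2=\sum_{|\mu|\le s}\|\omega_{33(s+1-|\mu|)}\,\pa_z^\mu f\|_{L^2}^2,\qquad k_s=33(s+1)+4 .
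\]
These norms generate the topology of $\cS$.

\begin{lemma}\label{l:lin}
Let $f\in C^1([0,T];\cS)$ solve \eqref{lin}.

\emph{(a)} If $g$ satisfies the hypothesis of Lemma \ref{l:weight}, then $f\ge0$ and
\[
\|\omega_kf(t)\|_\infty\le\|\omega_kf_{in}\|_\infty\exp\int_0^t\big(C(k,K)+\bar c\big).
\]

\emph{(b)} If $\|\omega_{10}g\|_\infty\le K$, then for $s\ge2$ and with $C=C(s,K)$,
\[
\|f(t)\|_s^2\le C\|f_{in}\|_s^2+C\int_0^t\Big(\log(e+\|g\|_2)\,\|f\|_s^2+\|\omega_{k_s}f\|_\infty^2\|g\|_s^2\Big).
\]
\end{lemma}

\begin{proof}
Part (a) is the maximum principle for $\omega_kf$, combined with the last inequality of Lemma \ref{l:weight}.

For (b), note that \eqref{basic} holds and that $\int\bk w^5g_*+\bar c\lesssim1$. Use a smooth cutoff to write $N=N^0+N^1$, with $N^0$ supported in the unit ball and $N^1$ smooth. Split $A=A^0+A^1$ and $c=c^0+c^1$ accordingly. Since $|\na^j\kappa|\lesssim\kappa^{1/3}$ for $j\le2$, H\"older's inequality gives
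\begin{equation}\label{far}
|\na_z^jA^1|+|\na_z^jc^1|\lesssim\bk v^3\quad(j\ge0),\qquad|\na_z^jA^1|\lesssim m^{1/3}\bk v^3\quad(j\le2).
\end{equation}

Let $B$ be $c^0$ or a derivative of $A^0$ of order at most two. Then $B(x,\cdot)$ is the convolution of $\int\pa^a\kappa(x-y)g(y,\cdot)\,dy$, for some multi-index $a$, with a compactly supported kernel. This kernel is either integrable or of Calder\'on--Zygmund type, possibly with a Dirac mass added. The standard logarithmic estimate and the embedding $H^2(\R^3)\subset C^{1/2}$ give, for every unit cube $U\subset\R^6$,
\begin{equation}\label{near}
\|B\|_\infty\lesssim\log(e+\|g\|_2),\qquad\|B\|_{H^s(U)}\lesssim\|g\|_s .
\end{equation}

Let $|\mu|=j\le s$ and $\omega=\omega_{33(s+1-j)}$. Apply $\pa^\mu$ to \eqref{lin} and test with $\omega^2\pa^\mu f$. By Lemma \ref{l:weight} for $\omega^2$, the transport terms together with $Q(g,\pa^\mu f)$ contribute at most $C\|f\|_s^2-D_\mu$, where
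\[
D_\mu=\int\omega^2A\na_v\pa^\mu f\cdot\na_v\pa^\mu f .
\]
The remaining terms come from $\pa^aA:\na_v^2\pa^{\mu-a}f$ and $\pa^ac\,\pa^{\mu-a}f$ with $0\ne a\le\mu$. They are of three kinds.

\emph{Terms with $\pa^ac^0$, and terms with $\pa^aA^0$ for $|a|\ge2$.} Each is a product of a derivative of some $B$ and a derivative of $f$, of total order $j$. By Moser's product inequality, its $L^2(U)$ norm is at most
\[
C\|B\|_\infty\|f\|_{H^j(U)}+C\|f\|_{L^\infty(U)}\|B\|_{H^j(U)} .
\]
Summing over unit cubes and using \eqref{near} gives the integrand in (b).

\emph{Terms with $\pa^ac^1$, and terms with $\pa^aA^1$ for $|a|\ge3$.} Here $f$ carries at most $j-1$ derivatives. The larger weight at that order absorbs the factor $\bk v^3$ in \eqref{far}, so these terms are $O(\|f\|_s^2)$.

\emph{Terms with $\pa^aA^1$ for $|a|=2$, and terms with $\pa^aA$ for $|a|=1$.} For the latter, put $\pa=\pa^a$ and $u=\pa^{\mu-a}f$, and integrate by parts:
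\[
\int\omega^2(\pa A:\na_v^2u)\,\pa u=-\int\Div_v(\omega^2\pa A)\cdot\na_vu\,\pa u+\frac12\int\pa(\omega^2\pa A)\na_vu\cdot\na_vu .
\]
By \eqref{far} and \eqref{near}, all terms of this kind are bounded by
\[
C\int\omega^2\big(\log(e+\|g\|_2)+m^{1/3}\bk v^3\big)\,|\na_v\na_z^{j-1}f|\,|\na_z^jf| .
\]
We have $m^{2/3}\bk v^6\le1+m^7\bk v^{63}$, and \eqref{coer} gives $m^7\bk v^{63}\,\mathrm{Id}\lesssim\bk z^{66}A$. So this integral is at most
\[
C\log(e+\|g\|_2)\|f\|_s^2+C\sum_{|\mu'|=j-1}D_{\mu'} .
\]

Finally, add the inequalities with coefficients $\eta^{|\mu|}$. For small $\eta$, each $D_{\mu'}$ on the right is absorbed by the dissipation of its own order. Integration in time gives (b).
\end{proof}

\section{Global well-posedness for $\gamma\in[-3,1]$}\label{s:gwp}

The first part of the main theorem is contained in Theorem \ref{t:fisher}. We now prove the second.

\subsection{The linear problem}
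Let $\chi=\bk{\eps v}^{-3}$, and consider
\[
\pa_tf+\chi\,v\cdot\na_xf=\chi\,Q(g,f)+\eps\Delta_zf .
\]
This equation is uniformly parabolic. Its coefficients are continuous in time and bounded together with all their $z$-derivatives. It therefore has a Schwartz solution with datum $f_{in}$.

The proof of Lemma \ref{l:lin} applies uniformly in $\eps$. Indeed, $|\na^j\chi|\lesssim\chi\bk v^{-j}$, and the weight $\chi\omega_k^2$ satisfies the hypotheses of Lemma \ref{l:weight} uniformly. Every collision term acquires the same factor $\chi$ as the dissipation. The viscous term contributes only further dissipation and $O(\eps)$ multiples of the norms.

By the Arzel\`a--Ascoli theorem, we obtain a nonnegative solution of \eqref{lin} in $C^1([0,T];\cS)$ as $\eps\to0$.

\subsection{Local existence and uniqueness}
Let $f_1,f_2$ solve \eqref{lin} with coefficients $g_1,g_2$. Then $u=f_1-f_2$ satisfies
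\[
\pa_tu+v\cdot\na_xu=Q(g_1,u)+Q(g_1-g_2,f_2).
\]
Kato's inequality, Lemma \ref{l:weight} and Fubini's theorem give
\begin{equation}\label{L1}
\frac d{dt}\int\omega_0|u|\le C\int\omega_0|u|+C\int\omega_0|g_1-g_2| ,
\end{equation}
where $C$ depends on finitely many Schwartz seminorms of $g_1$ and $f_2$. Taking $g_i=f_i$ proves uniqueness for \eqref{eq}.

For existence, let $f^0=f_{in}$, and let $f^{n+1}$ solve \eqref{lin} with $g=f^n$. By Lemma \ref{l:lin}(a), the bound $\|\omega_{10}f^n\|_\infty\le2\|\omega_{10}f_{in}\|_\infty$ propagates in $n$ on a short time interval. On that interval, each norm $\|\omega_kf^n\|_\infty$ is bounded uniformly in $n$.

By (b) with $s=2$, the norms $\|f^n\|_2$ are uniformly bounded on a possibly shorter interval $[0,T_0]$. Here $T_0$ depends only on upper bounds for $\|f_{in}\|_2$ and $\|\omega_{k_2}f_{in}\|_\infty$. For $s>2$, estimate (b) is then linear in $\|f^{n+1}\|_s^2$ and $\|f^n\|_s^2$. So the sequence is bounded in $\cS$ on $[0,T_0]$.

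By \eqref{L1} the sequence converges in $L^1$, and by interpolation it converges in $\cS$. The limit solves \eqref{eq}.

\subsection{Continuation}
Suppose that the maximal time of existence $T$ is finite. The hypothesis of Lemma \ref{l:weight} holds for $g=f$ uniformly on $[0,T)$. This follows from Theorem \ref{t:fisher} and \eqref{hardy} if $\gamma\le0$, and from Lemma \ref{l:mom} if $\gamma>0$. Moreover $\int_0^T\bar c\,dt<\infty$, by Theorem \ref{t:c} if $\gamma\le0$ and by definition if $\gamma>0$.

Lemma \ref{l:lin}(a) now bounds every $\|\omega_kf\|_\infty$ on $[0,T)$. Part (b) gives
\[
\|f(t)\|_2^2\le C+C\int_0^t\log(e+\|f\|_2)\,\|f\|_2^2 ,
\]
so $\|f\|_2$ is bounded by Osgood's lemma. The local existence time is therefore bounded below as $t\uparrow T$. This contradicts the maximality of $T$ and proves the main theorem. \qed

\appendix
\section{The two-distribution inequality}\label{s:app}

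We prove Proposition \ref{p:key}, using the coordinates $(u,r,\sigma)$ of Section \ref{s:fisher}. Write $\Pi=\Pi(\sigma)$ and
\begin{gather*}
p=\na_\sigma\phi=r\Pi\na_\xi\phi,\qquad\rho=r\pa_r\phi,\qquad q=r\pa_rp-p=r^2\,\Pi(\na_\xi^2\phi)\sigma,\\
U=r\na_up,\qquad H=\na_\sigma^2\phi,\qquad\Gamma=r\beta'/\beta\in[-3,0].
\end{gather*}
Here $H$ is the covariant Hessian on $S^2$, and we let $H_0$ be its trace-free part. Note that $\na_\sigma\rho=p+q$. Define
\[
E[X]=\iint F\beta r^{-2}X\,dv\,dw=8\iiint F\beta X\,dr\,d\sigma\,du .
\]
By admissibility, every integrand $X$ below is $O(r^2+r^4)$. Since $\beta$ is bounded, all integrals converge and there are no boundary terms.

We have $\cI(F)=\frac12\int F\big(|\na_u\phi|^2+(\pa_r\phi)^2+r^{-2}|p|^2\big)$. For the first two terms we use \eqref{var}. For the third, Bochner's formula shows that the first variation of $\int_{S^2}F|p|^2$ along $\Delta_\sigma F$ is $-2\int_{S^2}F(|H|^2+|p|^2)$. Since $r\pa_rp=p+q$, we obtain
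\begin{equation}\label{A1}
-\cI'(F)\cQ F=E\big[|U|^2+|q|^2+(\Gamma+2)(p\cdot q+|p|^2)+|H|^2\big].
\end{equation}
We abbreviate $G=E[|H|^2-|p|^2]$ and $B=E[H(p,p)]$.

\medskip\noindent\emph{Step 1: identities that hold for any $F$.} Integrating $\pa_r(r\beta F|p|^2)$ gives
\begin{equation}\label{A2}
E\big[(\Gamma+3)|p|^2+\rho|p|^2+2p\cdot q\big]=0 .
\end{equation}
Next, as in the Bakry--\'Emery argument \cite{BE}, integrate the spherical divergences of $F|p|^2p$ and of $F(Hp-p\,\Delta_\sigma\phi)$. This gives
\begin{gather*}
E\big[|p|^4+2H(p,p)+|p|^2\Delta_\sigma\phi\big]=0,\\
E\big[|H|^2-(\Delta_\sigma\phi)^2+|p|^2+H(p,p)-|p|^2\Delta_\sigma\phi\big]=0 .
\end{gather*}
Substitute $|p|^2\Delta_\sigma\phi=2H(p,p)-2H_0(p,p)$ and $(\Delta_\sigma\phi)^2=2|H|^2-2|H_0|^2$. We find
\begin{equation}\label{A3}
B=E\big[\tfrac12H_0(p,p)-\tfrac14|p|^4\big],\qquad G=E\big[2|H_0|^2+\tfrac32H_0(p,p)+\tfrac14|p|^4\big].
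\end{equation}

\medskip\noindent\emph{Step 2: identities that use the product structure.} Since $\phi=\log g(u+\xi)+\log h(u-\xi)$, we have
\begin{equation}\label{A4}
\na_u^2\phi=\na_\xi^2\phi .
\end{equation}
Let $D=r\Pi\na_u$, $k=D\phi$ and $V_{ij}=D_ip_j$. Then $|V|\le|U|$. Contracting \eqref{A4} with $r^2\Pi$ gives
\begin{equation}\label{A5}
r^2\,\Pi:\na_u^2\phi=D\cdot D\phi=\Delta_\sigma\phi+2\rho .
\end{equation}
Multiply \eqref{A5} by $F|p|^2$ and integrate by parts, in $u$ on the left and in $\sigma$ on the right. This gives
\begin{equation}\label{A6}
E[\rho|p|^2]=B+\tfrac12E\big[|p|^4-|k|^2|p|^2-2V(k,p)\big].
\end{equation}

Now differentiate \eqref{A5} on the sphere, in a direction $e\perp\sigma$. The derivative of $\Pi$ is $-e\otimes\sigma-\sigma\otimes e$. By \eqref{A4}, it contributes $-2q\cdot e$ to the left side. Using $\na_\sigma\rho=p+q$, we get
\[
(D\cdot D)\,p=\na_\sigma\Delta_\sigma\phi+2p+4q .
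\]
Take the scalar product with $p$ and apply $E$. After integration by parts in $u$, the left side becomes $-E[|V|^2+V(k,p)]$. On the right we use Bochner's formula
\[
p\cdot\na_\sigma\Delta_\sigma\phi=\tfrac12\Delta_\sigma|p|^2-|H|^2-|p|^2,
\]
together with $E[\frac12\Delta_\sigma|p|^2]=-B$. The result is
\begin{equation}\label{A7}
4E[p\cdot q]=G+B-E\big[|V|^2+V(k,p)\big].
\end{equation}

\medskip\noindent\emph{Step 3: a sum of nonnegative terms.} Subtract one quarter of \eqref{A2} from \eqref{A1}:
\[
-\cI'(F)\cQ F=E\big[|q|^2+(\Gamma+3)(p\cdot q+\tfrac34|p|^2)\big]+E[|U|^2]+G-\tfrac32E[p\cdot q]-\tfrac14E[\rho|p|^2].
\]
Insert \eqref{A6} and \eqref{A7}. The terms that do not involve $q$, $U$, $V$ or $k$ add up to $\frac58(G-B)-\frac18E[|p|^4]$. By \eqref{A3}, we obtain the identity
\begin{align*}
-\cI'(F)\cQ F={}&E\big[|q|^2+(\Gamma+3)(p\cdot q+\tfrac34|p|^2)\big]\\
&+E\big[|U|^2+\tfrac38|V|^2+\tfrac58V(k,p)+\tfrac18|k|^2|p|^2\big]\\
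&+E\big[\tfrac54|H_0|^2+\tfrac58H_0(p,p)+\tfrac3{16}|p|^4\big].
\end{align*}

The first integrand is nonnegative because $0\le\Gamma+3\le3$. The second is nonnegative because $|U|\ge|V|$ and $(\frac58)^2\le4\cdot\frac{11}8\cdot\frac18$. In the third, $H_0$ is a trace-free symmetric $2\times2$ matrix, so $|H_0(p,p)|\le|H_0||p|^2/\sqrt2$. That integrand is therefore at least
\[
\Big(\frac3{16}-\frac5{128}\Big)|p|^4\ge\frac18|p|^4 .
\]
Finally, $p=r\Pi(\na\log g(v)-\na\log h(w))$ and $\beta r^2=\alpha|v-w|^2$. Hence $E[|p|^4]$ is the integral in Proposition \ref{p:key}. \qed

\end{document}
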